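\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Square Root Law\\ for Cellular Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle is carried by a periodic two dimensional cellular flow and is
subject to a small molecular diffusion $\eps$. Koralov proved that its
effective diffusivity is asymptotic to a constant matrix times $\sqrt\eps$.
We give a short proof of this theorem under the same hypotheses. The limiting
matrix is obtained from the Lax--Milgram lemma on the network of separatrices,
and the convergence follows from an energy estimate.
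\end{abstract}

\section{Introduction}\label{se1}

Let $X^\eps_t$ be the diffusion process in $\R^2$ defined by
\begin{equation}\label{sde}
dX^\eps_t=v(X^\eps_t)\,dt+\sqrt\eps\,dW_t,\qquad v=(-H_{x_2},H_{x_1}).
\end{equation}
The stream function $H$ is infinitely smooth, has period one in each variable,
and has only nondegenerate critical points. For a compactly supported initial
distribution, the spreading of the process at large times is described by the
effective diffusivity
\[
D^{ij}(\eps)=\lim_{t\to\infty}\frac{\E\,X^{\eps i}_tX^{\eps j}_t}{t},
\qquad i,j=1,2 .
\]
Its behavior as $\eps\to0$ depends on the geometry of the stream lines. The
flow is called \emph{cellular} if some level set of $H$ has a connected
component $\cL$ such that all the components of $\R^2\setminus\cL$, the
\emph{cells}, are bounded. We normalize $H$ to vanish on $\cL$.

Childress \cite{Ch} observed that transport in a cellular flow takes place in
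a layer of width $\sqrt\eps$ around $\cL$, and that in this layer the problem
formally reduces to a heat equation. For square cells the reduced problem was
solved in \cite{RBDH,Sh,So}. Fannjiang and Papanicolaou \cite{FP} obtained the
resulting law $D(\eps)\sim d\sqrt\eps$ by variational methods for symmetric
rectangular cells, and Heinze \cite{He} gave upper and lower bounds for
rectangular cells. The general result is due to Koralov
\cite[Theorem 1.1]{Ko}, and our purpose is to give a simpler proof of it.

\begin{theorem}\label{t1}
For every cellular flow there is a positive definite matrix $d$ such that
\[
D^{ij}(\eps)=(d^{ij}+o(1))\sqrt\eps\qquad\text{as }\eps\to0 .
\]
\end{theorem}

The matrix $d$ is given by formula (\ref{d}) below. No symmetry is assumed,
the separatrices may form loops, and the cells may contain further saddles.

The proof in \cite{Ko} builds a Markov chain on the separatrices. It requires
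the limit of the transition probabilities, including the passage near a
saddle, a mixing bound uniform in $\eps$, and the asymptotics of the
transition times, which rests on the averaging theory of Freidlin and Wentzell
\cite{FW}. The closest analytic work is that of Novikov, Papanicolaou and
Ryzhik \cite{NPR} on the Dirichlet problem in a bounded domain. They show that
the solution is nearly constant inside the cells, pass to an intermediate
`water pipe' problem in the layer, and then to an $\eps$-independent problem
on the graph of separatrices. Our limiting problem is a periodic counterpart
of theirs, written in terms of the values on $\cL$ alone.

Here is the plan of the proof. The effective diffusivity is the Dirichlet
integral of the solution of a periodic elliptic equation. Near the boundary of
each cell we use a version of the coordinates of Childress that has bounded
distortion up to the saddles. Such a change of variables alters a two
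dimensional Dirichlet integral only by a bounded factor. The equation thus
acquires bounded coefficients on a cylinder, and the saddles need no further
attention.

The Dirichlet-to-Neumann map of the limiting heat equation on the cylinder is
the Fourier multiplier $\sqrt{-i\xi}$. Its real part is comparable to its
modulus, so the Lax--Milgram lemma gives boundary values for which the fluxes
from adjacent cells match. This coercivity, in the Sobolev space of order
$1/4$, is a simple case of a phenomenon found for heat potentials by Arnold
and Noon \cite{AN} and by Costabel \cite{Co}. Finally, we extend these
boundary values into the cells and compare the result with the true solution.
The only estimate needed for the true solution is a trace inequality, which is
proved one Fourier mode at a time. We use no averaging theorem, no mixing
bound uniform in $\eps$, and no estimate in the interior of the cells.

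The second result of \cite{Ko} concerns flows with \emph{open channels} along
the $x_1$ axis. Such a flow has a trajectory with $x(t+T)=x(t)\pm(1,0)$ for
some $T>0$, and this is the only property we use.

\begin{theorem}\label{t2}
For a flow with open channels along the $x_1$ axis, $\eps D^{11}(\eps)$ and
$\eps^{-1}D^{22}(\eps)$ have finite positive limits as $\eps\to0$.
\end{theorem}

We include a proof for completeness. It follows the known Hilbert space
approach of \cite{BGW,AM,FP}; for the first limit see also Zlato\v s
\cite{Zl}.

Section \ref{se2} transfers the equation to the cylinders, and Section
\ref{se3} solves the limiting problem. Theorem \ref{t1} is proved in Section
\ref{se4} and Theorem \ref{t2} in Section \ref{se5}. The proofs of two
elementary lemmas are postponed to Section \ref{se6}.

\section{Reduction to an Equation on Cylinders}\label{se2}

We say that a function $u$ has \emph{slope} $p\in\R^2$ if $u-p\cdot x$ is
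periodic. Put $\delta=\sqrt{\eps/2}$. For $u,\phi\in W^{1,2}_{\rm loc}(\R^2)$
with $\nabla u$ and $\phi$ periodic, let
\[
\|u\|_\delta^2=\delta\int_{\T^2}|\nabla u|^2dx,\qquad
B_\delta(u,\phi)=\int_{\T^2}\Big(\delta\,\nabla u\cdot\nabla\phi
-\delta^{-1}(v\cdot\nabla u)\,\phi\Big)dx .
\]
Since $\operatorname{div}v=0$, we have
$B_\delta(\phi,\phi)=\|\phi\|_\delta^2$. Since also $v$ has mean zero, the
Lax--Milgram lemma and elliptic regularity give, for each $p$, a smooth
solution $u^\delta$ of $\delta^2\Delta u+v\cdot\nabla u=0$ with slope $p$.
Thus
\begin{equation}\label{weak}
B_\delta(u^\delta,\phi)=0\qquad\text{for all }\phi\in W^{1,2}(\T^2).
\end{equation}
By It\^o's formula, $u^\delta(X^\eps_t)$ is a martingale with quadratic
variation $\eps\int_0^t|\nabla u^\delta(X^\eps_s)|^2ds$. For fixed $\eps$ it
differs from $p\cdot X^\eps_t$ by a bounded quantity, and the law of
$X^\eps_t$ on the torus tends to the Lebesgue measure. This gives the
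classical formula (see \cite{BLP})
\begin{equation}\label{energy}
p\cdot D(\eps)p=\eps\int_{\T^2}|\nabla u^\delta|^2dx
=\sqrt{2\eps}\;\|u^\delta\|_\delta^2 .
\end{equation}
Our task is therefore to show that $\|u^\delta\|_\delta$ converges.

Let the flow be cellular. The set $\cL$ is unbounded, so none of its integer
translates can lie in a cell. Hence $\cL$ is periodic. It is a graph, finite
modulo $\Z^2$, whose vertices are saddles and whose edges are trajectories.
Let $U_1,\dots,U_n$ represent the cells modulo $\Z^2$. Up to a null set, their
union is a fundamental domain.

As $\cL$ is connected, the boundary of $U_k$ is a single closed path of edges.
The sign of $H$ is constant along the inner side of this path, so the flow
orients the path consistently. Each visit of the path to a saddle is called a
\emph{corner}; the same saddle may be visited twice. We parametrize the path,
in the direction of the flow, by
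\[
\theta\in S_k=\R/\ell_k\Z,\qquad d\theta=|\nabla H|\,dl,\qquad
\ell_k=\oint_{\partial U_k}|\nabla H|\,dl .
\]
The next lemma, proved in Section \ref{se6}, extends $\theta$ into the cell.
Throughout, $C$ denotes constants that depend only on $H$, unless stated
otherwise.

\begin{lemma}\label{coord}
For some $r>0$ and each $k$, this parametrization extends to a continuous map
$\Phi:S_k\times[0,r]\to\overline U_k$ with $|H(\Phi(\theta,y))|=y$ and the
following properties.

{\rm(a)} $\Phi$ is a locally bi-Lipschitz homeomorphism of $S_k\times(0,r)$
onto an open set $V_k\subset U_k$, which contains all the points of $U_k$
close enough to $\partial U_k$.

{\rm(b)} Where $\theta$ is not a corner, $\Phi$ is smooth up to $y=0$, and its
Jacobi matrix satisfies $0<|\Phi'|^2\le C|\det\Phi'|$.
\end{lemma}

Regard $\theta$ and $y=|H|$ as functions on $V_k$. Their Jacobian has modulus
$|v\cdot\nabla\theta|$. On the edges $v\cdot\nabla\theta=|\nabla H|^2$, so by
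(b) and continuity in $y$ we have $v\cdot\nabla\theta>0$ whenever $\theta$ is
not a corner. Therefore
\[
(v\cdot\nabla u)\,dx=u_\theta\,d\theta\,dy,\qquad
\nabla u\cdot\nabla\phi\,dx
=A\,(u_\theta,u_y)\cdot(\phi_\theta,\phi_y)\,d\theta\,dy,
\]
where
\[
A(\theta,y)=\frac1{v\cdot\nabla\theta}
\begin{pmatrix}|\nabla\theta|^2&\nabla\theta\cdot\nabla y\\
\nabla\theta\cdot\nabla y&|\nabla H|^2\end{pmatrix}.
\]
The eigenvalues of $A$ are the two ratios of the singular values of $\Phi'$.
Hence, for all but finitely many $\theta$,
\begin{equation}\label{A}
C^{-1}I\le A\le CI,\qquad A\text{ is continuous in }y\in[0,r),\qquad
A_{22}(\theta,0)=1 .
\end{equation}

Now stretch the transversal variable. Put
\[
h=y/\delta,\qquad Q_k=S_k\times(0,r/\delta),\qquad
\nabla_\delta=(\delta\partial_\theta,\partial_h).
\]
We use the same letter for a function on $V_k$ and for its expression in the
variables $(\theta,h)$. The contribution of $V_k$ to $B_\delta(u,\phi)$ is
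exactly
\begin{equation}\label{cyl}
\int_{Q_k}\Big(A(\theta,\delta h)\nabla_\delta u\cdot\nabla_\delta\phi
-u_\theta\,\phi\Big)\,d\theta\,dh,
\end{equation}
and by (\ref{A})
\begin{equation}\label{grad}
\|\nabla_\delta u\|_{L^2(Q_k)}\le C\|u\|_\delta .
\end{equation}

\section{The Limiting Problem on the Separatrices}\label{se3}

Let $\cG_p$ be the set of restrictions to $\cL$ of smooth real functions on
$\R^2$ with slope $p$, and let $\cG$ be the vector space $\bigcup_p\cG_p$. A
continuous function $g$ on $\cL$ defines a function on each circle $S_k$, with
Fourier coefficients
\[
\hat g_k(\xi)=\ell_k^{-1/2}\int_{S_k}g\,e^{-i\xi\theta}d\theta,\qquad
\xi\in(2\pi/\ell_k)\Z .
\]
The following lemma is also proved in Section \ref{se6}.

\begin{lemma}\label{decay}
If $g\in\cG$, then $\sum_\xi|\xi|^{3/2}|\hat g_k(\xi)|^2<\infty$ and
$\sum_\xi|\hat g_k(\xi)|<\infty$.
\end{lemma}

Setting $\delta=0$ in (\ref{cyl}) leads to the equation $f_{hh}+f_\theta=0$.
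It has the bounded solutions $e^{i\xi\theta-\lambda(\xi)h}$, where
\[
\lambda(\xi)=|\xi|^{1/2}\,\frac{1-i\operatorname{sgn}\xi}{\sqrt2},\qquad
\lambda(\xi)^2=-i\xi .
\]
Accordingly, for real functions $g,\psi$ on $\cL$ we define
\[
a(g,\psi)=\sum_{k=1}^n\sum_\xi\lambda(\xi)\,\hat g_k(\xi)\,
\overline{\hat\psi_k(\xi)},\qquad
[g]^2=\frac1{\sqrt2}\sum_{k=1}^n\sum_\xi|\xi|^{1/2}|\hat g_k(\xi)|^2 .
\]
For functions on the plane these symbols refer to the restrictions to $\cL$.
The form $a$ is real, since $\lambda(-\xi)=\overline{\lambda(\xi)}$, and
\begin{equation}\label{sector}
a(g,g)=[g]^2,\qquad |a(g,\psi)|\le\sqrt2\,[g]\,[\psi].
\end{equation}
Complete $\cG$, modulo the functions with $[g]=0$, to a Hilbert space with
norm $[\,\cdot\,]$. Let $\overline\cG_p$ be the closure of $\cG_p$ in this
space.

\begin{lemma}\label{limit}
There is a unique $g_p\in\overline\cG_p$ such that $a(g_p,\psi)=0$ for all
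$\psi\in\cG_0$. It depends linearly on $p$, and $|p|\le C[g_p]$.
\end{lemma}

\noindent{\bf Proof:} We have $\overline\cG_p=p\cdot x+\overline\cG_0$. So
existence, uniqueness and linearity follow from (\ref{sector}) and the
Lax--Milgram lemma in $\overline\cG_0$.

It is enough to prove the inequality for $g\in\cG_p$. For any cell $U$ let
$m_U$ be the mean of $g$ over $\partial U$ with respect to $d\theta$. By
Parseval's identity, $\|g-m_U\|_{L^2(\partial U,d\theta)}\le C[g]$. Hence
$|m_U-m_{U'}|\le C[g]$ when $U$ and $U'$ share an edge. Let $e_j$ be a
coordinate vector, and join $U_1$ to $U_1+e_j$ by a fixed finite chain of
adjacent cells. We obtain $|p_j|=|m_{U_1+e_j}-m_{U_1}|\le C[g]$. \qed

\medskip
We can now define a symmetric positive definite matrix $d$ by
\begin{equation}\label{d}
p\cdot d\,p=\sqrt2\,[g_p]^2 .
\end{equation}

\section{The Asymptotics of the Energy}\label{se4}

In this section we show that $\|u^\delta\|_\delta\to[g_p]$. We need two
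lemmas. The first is the trace inequality for the true solution.

\begin{lemma}\label{trace}
For all small $\delta$ we have $[u^\delta]\le C\|u^\delta\|_\delta$.
\end{lemma}

\noindent{\bf Proof:} Fix $k$, and write $u=u^\delta$ and
$J=A(\theta,\delta h)\nabla_\delta u$ on $Q_k$. Hats denote Fourier
coefficients in $\theta$. For $\xi\ne0$ let $w(h)=\hat u(\xi,h)$ and
\[
E_\xi^2=\int_0^{r/\delta}
\Big(|w'|^2+\delta^2\xi^2|w|^2+|\hat J(\xi,h)|^2\Big)dh .
\]
By Parseval's identity, (\ref{A}) and (\ref{grad}), we have
$\sum_\xi E_\xi^2\le C\|u\|_\delta^2$. So it suffices to show that
\begin{equation}\label{mode}
|w(0)|\le Cs^{1/2}E_\xi,\qquad\text{where }s=|\xi|^{-1/2}.
\end{equation}
For small $\delta$ we have $s<r/\delta$ for all $\xi\neq0$. Fix
$\rho_1\in C_0^\infty(0,1)$ with $\rho_1\ge0$ and integral one. Put
$\rho(h)=s^{-1}\rho_1(h/s)$ and $M=\int\rho\,w\,dh$. Then
\[
\|\rho\|_{L^2}\le Cs^{-1/2},\qquad \|\rho'\|_{L^2}\le Cs^{-3/2},\qquad
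|w(0)-M|\le\int_0^s|w'|\,dh\le s^{1/2}E_\xi .
\]
It remains to estimate $M$. If $s\le\delta$, then
\[
|M|\le\|\rho\|_{L^2}\frac{E_\xi}{\delta|\xi|}
\le C\,\frac s\delta\,s^{1/2}E_\xi\le Cs^{1/2}E_\xi .
\]
If $s>\delta$, we use the equation. The function $\rho(h)e^{-i\xi\theta}$ is
Lipschitz and compactly supported in $V_k$, so its periodic extension is
admissible in (\ref{weak}). By (\ref{cyl}),
\[
i\xi M=\int\big(-i\delta\xi\,\hat J_1\,\rho+\hat J_2\,\rho'\big)\,dh .
\]
Hence $|M|\le C(\delta s^{-1/2}+s^2s^{-3/2})E_\xi\le Cs^{1/2}E_\xi$. This
proves (\ref{mode}). \qed

\medskip
The second lemma says that $a$ is the limit of $B_\delta$ on boundary layer
profiles.

\begin{lemma}\label{ext}
Every $g\in\cG_p$ has continuous extensions
$f^\delta\in W^{1,2}_{\rm loc}(\R^2)$ with slope $p$ such that, as
$\delta\to0$, we have $\|f^\delta\|_\delta\to[g]$ and
\begin{equation}\label{cons}
|B_\delta(f^\delta,\phi)-a(g,\phi)|\le o(1)\big(\|\phi\|_\delta+[\phi]\big).
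\end{equation}
Here $\phi$ is any continuous function in $W^{1,2}(\T^2)$ with
$[\phi]<\infty$, and $o(1)$ does not depend on $\phi$.
\end{lemma}

\noindent{\bf Proof:} Fix $k$. On $S_k\times[0,\infty)$ let
\[
f(\theta,h)=\ell_k^{-1/2}\sum_\xi\hat g_k(\xi)\,
e^{i\xi\theta-\lambda(\xi)h},
\]
and let $m$ be the constant term of this series. By Lemma \ref{decay}, $f$ is
continuous, $f(\cdot,0)=g$, and the integrals
\begin{equation}\label{fh}
\iint f_h^2=\frac1{\sqrt2}\sum_\xi|\xi|^{1/2}|\hat g_k(\xi)|^2,\qquad
\iint f_\theta^2=\frac1{\sqrt2}\sum_\xi|\xi|^{3/2}|\hat g_k(\xi)|^2
\end{equation}
are finite. For $h>0$ the function $f$ is smooth and $f_{hh}+f_\theta=0$. As
$h\to\infty$, the function $f-m$ and its derivatives decay exponentially.

Take a smooth function $\zeta$ equal to one on $[0,r/3]$ and to zero on
$[2r/3,\infty)$, and put
\[
F=m+\zeta(\delta h)(f-m).
\]
Define $f^\delta=F$ in $V_k$ and $f^\delta=m$ in $U_k\setminus V_k$. Do this
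for each $k$, put $f^\delta=g$ on $\cL$, and extend to the other cells so that
the slope is $p$. The resulting function is continuous, is locally Lipschitz
off the piecewise smooth graph $\cL$, and has a locally square integrable
gradient. So it belongs to $W^{1,2}_{\rm loc}(\R^2)$. Only the sets $V_k$
contribute to $\|f^\delta\|_\delta$ and to $B_\delta(f^\delta,\phi)$.

Let $b(\theta)=A_{12}(\theta,0)$. By (\ref{A}), (\ref{fh}) and dominated
convergence,
\begin{equation}\label{conv}
\nabla_\delta F\to(0,f_h),\qquad
A(\theta,\delta h)\nabla_\delta F\to(bf_h,f_h)
\qquad\text{in }L^2(S_k\times(0,\infty)),
\end{equation}
where the left hand sides are zero outside $Q_k$. Taking the scalar product
and summing over $k$ gives $\|f^\delta\|_\delta^2\to[g]^2$.

To prove (\ref{cons}), write $N=\|\phi\|_\delta+[\phi]$. Adding a constant to
$\phi$ changes neither the integral (\ref{cyl}) with $u=F$ nor the $k$-th term
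of $a(g,\phi)$. When comparing these two quantities we may thus assume that
$\phi(\cdot,0)$ has mean zero on $S_k$. Then
$\|\phi(\cdot,0)\|_{L^2(S_k)}\le C[\phi]$, and by (\ref{grad})
\begin{equation}\label{slice}
\|\phi(\cdot,h)\|_{L^2(S_k)}\le C(1+\sqrt h)\,N,\qquad 0\le h<r/\delta .
\end{equation}
By (\ref{conv}) and (\ref{grad}), the integral (\ref{cyl}) with $u=F$ equals
\begin{equation}\label{split}
\int_{Q_k}(F_h\phi_h-F_\theta\phi)+\int_{Q_k}bf_h\,\delta\phi_\theta+o(1)N .
\end{equation}
In the first term we integrate by parts in $h$, which is allowed since
$F_{hh}\in L^2$. The Fourier coefficients of $-F_h(\cdot,0)$ are
$\lambda(\xi)\hat g_k(\xi)$, so we obtain
\[
\sum_\xi\lambda(\xi)\,\hat g_k(\xi)\,\overline{\hat\phi_k(\xi)}
-\int_{Q_k}(F_{hh}+F_\theta)\,\phi .
\]
The sum is the $k$-th term of $a(g,\phi)$. The function $F_{hh}+F_\theta$
vanishes for $h<r/(3\delta)$ and is $O(e^{-ch})$ elsewhere, with $c>0$. So the
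last integral is $o(1)N$ by (\ref{slice}).

For the second term of (\ref{split}), take any
$\psi\in C_0^\infty(S_k\times(0,\infty))$. Write $bf_h=(bf_h-\psi)+\psi$ and
integrate the part with $\psi$ by parts in $\theta$. By (\ref{grad}) and
(\ref{slice}), for small $\delta$,
\[
\Big|\int_{Q_k}bf_h\,\delta\phi_\theta\Big|
\le\big(C\|bf_h-\psi\|_{L^2}+C_\psi\,\delta\big)N .
\]
Since $\|bf_h-\psi\|_{L^2}$ can be made arbitrarily small, this term is also
$o(1)N$. Summing over $k$ gives (\ref{cons}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{t1}:} Fix $p$ and $0<\eta<1$. In this
proof $C$ may depend on $p$, but not on $\eta$. Choose $g\in\cG_p$ with
$[g-g_p]\le\eta$. Let $f^\delta$ be given by Lemma \ref{ext}, and put
$\phi=f^\delta-u^\delta$. This function is periodic, and its restriction
$g-u^\delta$ to $\cL$ belongs to $\cG_0$. By Lemma \ref{limit} and
(\ref{sector}),
\[
|a(g,\phi)|=|a(g-g_p,\phi)|\le\sqrt2\,\eta\,[\phi].
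\]
From (\ref{weak}) and (\ref{cons}) we now get
\[
\|\phi\|_\delta^2=B_\delta(\phi,\phi)=B_\delta(f^\delta,\phi)
\le\big(\sqrt2\,\eta+o(1)\big)\big(\|\phi\|_\delta+[\phi]\big).
\]
On the other hand, Lemma \ref{trace} shows that for small $\delta$
\[
[\phi]\le[g]+C\|u^\delta\|_\delta
\le[g]+C\|f^\delta\|_\delta+C\|\phi\|_\delta\le C(1+\|\phi\|_\delta).
\]
Thus $\|\phi\|_\delta^2\le C\eta(1+\|\phi\|_\delta)$, and so
$\|\phi\|_\delta\le C\sqrt\eta$, for all small $\delta$. Since
$\|f^\delta\|_\delta\to[g]$, it follows that
\[
\limsup_{\delta\to0}\big|\,\|u^\delta\|_\delta-[g_p]\,\big|
\le C\sqrt\eta+\eta .
\]
As $\eta$ is arbitrary, $\|u^\delta\|_\delta\to[g_p]$. By (\ref{energy}) and
(\ref{d}), $\eps^{-1/2}\,p\cdot D(\eps)p\to p\cdot d\,p$ for every $p$. Both
matrices are symmetric, so the theorem follows by polarization. \qed

\section{Flows with Open Channels}\label{se5}

{\bf Proof of Theorem \ref{t2}:} We work in $W^{1,2}(\T^2)$ modulo constants,
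with the scalar product
$\langle\phi,\psi\rangle=\int\nabla\phi\cdot\nabla\psi\,dx$ and the norm
$\|\cdot\|$. Define a bounded skew-adjoint operator $K$ and vectors $b_1,b_2$
by
\[
\langle K\phi,\psi\rangle=\int_{\T^2}(v\cdot\nabla\phi)\,\psi\,dx,\qquad
\langle b_j,\psi\rangle=\int_{\T^2}v_j\,\psi\,dx .
\]
Let $\kappa=\eps/2$. Formulas (\ref{weak}) and (\ref{energy}) hold for any
periodic $H$, and they give
\[
D^{jj}(\eps)=\eps\big(1+\|(\kappa-K)^{-1}b_j\|^2\big).
\]
The operators $R_\kappa=\kappa(\kappa-K)^{-1}$ have norm at most one, are the
identity on $\ker K$, and satisfy $R_\kappa K=\kappa(R_\kappa-I)\to0$. The
range of $K$ is dense in $(\ker K)^\perp$. Hence $R_\kappa$ converges strongly
to the orthogonal projection $P$ onto $\ker K$, and
$\eps D^{11}(\eps)\to4\|Pb_1\|^2$.

The trajectory with $x(t+T)=x(t)\pm e_1$ is closed on the torus. It lies in an
annulus $\Omega$ filled with such trajectories, on which $H$ is a transversal
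coordinate. Let $\psi=\beta(H)$ in $\Omega$ and $\psi=0$ elsewhere, where
$\beta\ge0$ is a nonzero smooth function compactly supported in the interior
of $H(\Omega)$. Then $K\psi=0$. Since $dx=dt\,dH$ in $\Omega$, we have
$\langle b_1,\psi\rangle=\pm\int\beta\ne0$. Thus $Pb_1\ne0$.

In the plane, $\Omega$ lifts to disjoint strips $\Omega_0+je_2$, $j\in\Z$. Let
$w$ be a smooth function with slope $e_2$ that rises from $j$ to $j+1$ across
the $j$-th strip as a function of $H$, and is constant between the strips.
Then $v\cdot\nabla w=0$, that is, $b_2=-K\chi$ for $\chi=w-x_2$. So
$(\kappa-K)^{-1}b_2=\chi-R_\kappa\chi$, and
$\eps^{-1}D^{22}(\eps)\to1+\|\chi-P\chi\|^2$. \qed

\section{Proofs of the Auxiliary Lemmas}\label{se6}

{\bf Proof of Lemma \ref{coord}:} By the Morse lemma, near each saddle on
$\cL$ there are smooth coordinates $z=z_1+iz_2$ in which
$H=\operatorname{Im}z^2$. Choose a smooth periodic Riemannian metric that
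equals $|dz|^2$ near each of these saddles. From each boundary point
$\theta\in S_k$, corners included, exactly one gradient line of $H$ for this
metric enters $U_k$. Let $\Phi(\theta,y)$ be the point of this line at which
$|H|=y$. We check that this works for small $r$, first near the corners and
then away from them.

At a corner the cell occupies a quadrant of the $z$ plane. The map
$z\mapsto z^2$ takes this quadrant conformally onto a half-plane, and the
gradient lines are the curves $\operatorname{Re}z^2=\text{const}$. So, for
$\theta$ near the corner and small $y$, the point $\Phi(\theta,y)$ is
determined by
\[
z^2=t(\theta)\pm iy,
\]
where $t(\theta)$ is the value of $z^2$ at the boundary point $\theta$. The
function $t$ is real, continuous and monotone, and it is smooth except at the
corner. The ratio of $|dt|=2|z|\,|dz|$ to $d\theta=|\nabla H|\,dl$ lies
between two positive constants, because $|\nabla H|$ is comparable to $|z|$.
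Thus $\Phi$ is the composition of the bi-Lipschitz map
$(\theta,y)\mapsto t(\theta)\pm iy$, a branch of the square root, and the
diffeomorphism $z\mapsto x$. For each of these three maps the ratio of the
singular values of the Jacobi matrix is bounded. This gives (b) near the
corners.

The remaining values of $\theta$ are covered by finitely many compact arcs of
regular points. There $\Phi$ is the flow of the smooth field
$\pm\operatorname{grad}H/|\operatorname{grad}H|^2$, taken in the chosen
metric, started from a transversal arc. For small $r$ it is a local
diffeomorphism for $0\le y\le r$, and (b) follows by compactness.

In both regions $\Phi$ is continuous, is locally bi-Lipschitz for $y>0$, and
covers a one-sided neighborhood of the corresponding part of the boundary. It
is injective for $y>0$ because distinct gradient lines do not meet. This
proves (a). \qed

\medskip
\noindent{\bf Proof of Lemma \ref{decay}:} The function $g$ is the restriction
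of a smooth function. So it is absolutely continuous on $S_k$, with
$|dg/d\theta|\le C_g/|\nabla H|$. Since $|\nabla H|$ vanishes only to first
order at the saddles,
\[
\int_{S_k}|dg/d\theta|^{3/2}d\theta
\le C_g^{3/2}\oint_{\partial U_k}|\nabla H|^{-1/2}dl<\infty .
\]
By the Hausdorff--Young inequality, the Fourier coefficients of a function in
$L^{3/2}$ belong to $\ell^3$. H\"older's inequality then gives
\[
\sum_\xi|\xi|^{3/2}|\hat g_k(\xi)|^2
\le\Big(\sum_{\xi\ne0}|\xi|^{-3/2}\Big)^{1/3}
\Big(\sum_\xi|\xi\,\hat g_k(\xi)|^3\Big)^{2/3}<\infty .
\]
The second assertion follows from the first by the Cauchy--Schwarz
inequality. \qed

\end{document}
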